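# The sharp regularity threshold for semilinear wave equations in dimensions four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to the borderline exponent, the least Sobolev regularity at which wave equations with power-type nonlinearity are locally well-posed in dimensions $n\ge4$. Tao conjectured that below $H^{1/2}$ the only obstructions are $s\ge0$ and concentration along a light ray. We disprove this in every dimension $n\geq 4$ by finding two further obstructions, and we prove that there are no others. For $\Box u=\pm|u|^{p-1}u$, the threshold in $L^2$ is $p=1+3/n$, not the conjectured $1+4/(n+1)$.

## 1. Introduction

Let $\Box=\partial_t^2-\Delta$ on $\mathbb R^{1+n}$. We consider
$$\Box u=F(u),\qquad (u,\partial_tu)|_{t=0}\in\mathcal H^s:=H^s\times H^{s-1},\tag{1.1}$$
where $u$ is real scalar or vector valued, $p>1$, and
$$F(0)=0,\qquad |F(u)-F(v)|\lesssim(|u|+|v|)^{p-1}|u-v|.\tag{1.2}$$
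As in Tao [T], *locally well-posed* means that there is a local solution, unique in $C_tH^s\cap X$ for some auxiliary Banach space $X$, which depends continuously on the data. The problem is to find the triples $(n,p,s)$ for which this holds for all such $F$.

We treat $0\le s<1/2$. This is the range that Koh, Lee and Seo [KLS] set aside as conjectural in their work on partially regular data.

### Previous results

Concentration along a light ray makes the condition
$$s\ge s_{\rm conc}:=\frac{n+1}4-\frac1{p-1}$$
necessary [LS]. For $s<1/2$ it is stronger than the scaling condition. By work of Kapitanski [Ka], Lindblad–Sogge [LS] and Keel–Tao [KT], it is sufficient if $n\le3$ or $s\ge\frac{n-3}{2(n-1)}$. The one exception is Lindblad's counterexample [L] at $(n,p,s)=(3,2,0)$.

For $n\ge4$ and $0<s<\frac{n-3}{2(n-1)}$, Tao [T, Theorem 1.2] proved well-posedness when
$$s\ge s_{\rm conc}\quad\text{and}\quad s\ge\frac{n(p-1)-3}{4p-2},\tag{1.3}$$
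with at least one inequality strict. He conjectured that the second condition can be dropped. I know of no later improvement; see [GO] for a recent summary.

### New results

Define
$$s_*(n,p)=\max\left\{\frac{n+1}4-\frac1{p-1},\ \ \frac{n(p-1)-3}{4p},\ \ \frac{(2n-1)(p-1)-6}{8p-4}\right\}.$$

**Theorem 1.** *Let $n\ge4$, $p>1$ and $0\le s<1/2$.*

*(a) If $s>s_*$, then (1.1) is locally well-posed for every $F$ satisfying (1.2).*

*(b) If $s<s_*$, then (1.1) is ill-posed for some $F$ satisfying (1.2). More precisely, if $s_{\rm conc}\le s<s_*$, there are Schwartz data tending to $0$ in $\mathcal H^s$, and times $t_j\to0$, such that the solutions satisfy $\|u_j(t_j)\|_{H^s}\to\infty$.*

The second term in $s_*$ is needed for every $n\ge4$, and the third for $n\ge8$. For example, take $n=4$ and $p=9/5$. The conjectured threshold is $0$, Tao's theorem requires $s\ge1/26$, and the true threshold is $1/36$.

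Part (b) uses a system with three components. The conjecture also fails for the standard scalar equations, including the defocusing one.

**Theorem 2.** *Let $n\ge4$, and let $F(u)=\pm|u|^p$ or $\pm|u|^{p-1}u$. Suppose that $0\le s<1/2$ and*
$$s_{\rm conc}\le s<\frac{n(p-1)-3}{6p-2}.$$
*Then the norm inflation in Theorem 1(b) occurs for the finite-energy solutions of (1.1).*

In particular, these equations are well-posed in $L^2$ for $p<1+\frac3n$ and ill-posed for $1+\frac3n<p\le1+\frac4{n+1}$.

We do not decide the case $s=s_*$ on the new parts of the boundary. Nor do we claim that $s_*$ is optimal for each individual $F$ when $s>0$.

### Method

A rigid source moving at the speed of light emits no sideways radiation. However, interference inside a beam (the Talbot effect) can make the local average of $F(u)$ oscillate in time, and then the beam radiates. Such a beam must either have higher frequency or be wider in one direction. These two options give the two new terms in $s_*$ (Section 6).

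Section 4 proves a matching upper bound for the first Picard iterate. It uses cancellation along null directions, which Tao suggested might help. Section 3 shows that size estimates control all later iterates.

We use variants of Tao's two-scale norms, which are rotation-invariant substitutes for the mixed norms of [KLS]. Other borrowed ideas are refined decoupling [GIOW, CLPY], the broad–narrow decomposition [BG], the density decomposition of [HNS], and the separation of the first iterate as in [DD].

## 2. Preliminaries

Put $d=n-1$, $\alpha=p-1$ and
$$\delta=1-\alpha\Big(\frac{n+1}4-s\Big),\qquad \sigma=\alpha\Big(\frac n2-2s\Big)-\frac32,\qquad \beta=\sigma+\delta .$$
Then
$$\sigma+2\delta=\frac{1-\alpha}2,\qquad \beta=\frac{d\alpha}4-\alpha s-\frac12,\qquad 1-\frac{d\alpha}4=\delta+\alpha\Big(\frac12-s\Big).\tag{2.1}$$
The condition $s>s_*$ says that $\delta>0$ and $\sigma<s+\min(s,\alpha/4)$. Condition (1.3) says that $\delta\ge0$ and $\sigma\le s$.

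For dyadic $\lambda\ge1$, $P_\lambda$ is the Littlewood–Paley projection to $|\xi|\sim\lambda$. We write $A\lessapprox B$ if $A\le C_\varepsilon\lambda^\varepsilon B$ for every $\varepsilon>0$. The operator $\Box^{-1}$ solves the wave equation with zero data. For $0\le\gamma\le1/2$, put
$$\frac1{b(\gamma)}=\frac12-\frac{2\gamma}d .$$

### Waves on unit frequency cubes

Let $\varphi$ be either $|\xi|$ on $\Omega=\mathbb R^n\setminus0$, or
$$\nu^{-2}\Big(\sqrt{\xi_1^2+\nu^2|\xi'|^2}-\xi_1\Big)\quad\text{on }\Omega=\{|\xi'|<30\xi_1\},\qquad 0<\nu\le10^{-3}.\tag{2.2}$$
These phases are homogeneous of degree one. Uniformly in $\nu$, they are smooth, their Hessians have $d$ eigenvalues of size $|\xi|^{-1}$, and
$$|\nabla\varphi(\xi)-\nabla\varphi(\omega)|\sim\angle(\xi,\omega),\qquad \varphi(\xi)-\xi\cdot\nabla\varphi(\omega)\sim|\xi|\,\angle(\xi,\omega)^2 .\tag{2.3}$$

A *wave* is a function $w=e^{it\varphi(D)}f$. In case (2.2) we require its spectrum to lie in $|\xi'|\le25\xi_1$. For $k\in\mathbb Z^n$, let $w_k$ and $f_k$ be the Fourier restrictions to the unit cube centred at $k$. Fix a large $N$ and put
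$$\psi(t,x)=\langle t\rangle^{-N}\langle x\rangle^{-N},\qquad \rho_k=|w_k|^2*\psi .$$
We use three standard facts, for $|k|$ larger than a fixed constant.

**Dispersion.** Localize $e^{it\varphi(D)}$ smoothly near the cube at $k$. By stationary phase, its kernel is
$$O\big(J^{-d/2}\langle (x+t\nabla\varphi(k))/J\rangle^{-N}\big),\qquad J=1+|t|/|k|.\tag{2.4}$$
The Keel–Tao theorem [KT] then gives, as in [KlT],
$$\|w_k\|_{L^{1/\gamma}_tL^{b(\gamma)}_x}\lesssim|k|^\gamma\|f_k\|_2,\qquad 0\le\gamma\le\tfrac12 .\tag{2.5}$$
Both bounds also hold for waves of frequency $\sim1$, with $|k|$ replaced by $1$ and $\nabla\varphi(k)$ by $0$.

**Local orthogonality.** Functions with spectra in distinct cubes of a grid of side $1/J$ are almost orthogonal against any translate of $\psi(\cdot/J)$ or $\psi^{1/2}(\cdot/J)$. Indeed, these weights are comparable to weights with spatial spectrum in $|\xi|\le1/J$. Hence, if a symbol $m$ and its derivatives are $O(c_k)$ near the cube at $k$, then
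$$|m(D)w|^2*\psi\lesssim\sum_kc_k^2\rho_k .\tag{2.6}$$

**Transversality.** Suppose $\angle(k,k')\ge\theta\ge C_1/\min(|k|,|k'|)$, where $C_1$ is a large constant. Summing over dyadic cubes $B\subset\mathbb R^{1+n}$ of side $J\ge1$, we have
$$\sum_B\int_B\rho_k\int_B\rho_{k'}\lesssim J^2\theta^{-1}\|f_k\|_2^2\|f_{k'}\|_2^2 .\tag{2.7}$$
To see this, split both waves into pieces $v,v'$ with spectra in cubes of side $1/J$. By (2.3), their group velocities differ by $\gtrsim\theta$ in a fixed direction. Plancherel and Cauchy–Schwarz give, for every spacetime shift $y$,
$$\big\||v|\,|v'(\cdot-y)|\big\|_{L^2_{t,x}}^2\lesssim J^{1-n}\theta^{-1}\|v(0)\|_2^2\|v'(0)\|_2^2 .$$
Integrate against $\psi^{1/2}(y/J)\,dy$ and use local orthogonality to obtain (2.7).

### Two-scale norms

For dyadic $h>0$, let $\|f\|_{\ell^bL^c(h)}$ be the $\ell^b$ norm of the numbers $\|f\|_{L^c(Q)}$, where $Q\subset\mathbb R^n$ runs over dyadic cubes of side $h$. Put
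$$\|f\|_{b,c;h}=h^{-d(1/c-1/b)}\|f\|_{\ell^bL^c(h)} .$$
For $c\le b$, Hölder's inequality gives
$$\|f\|_{b,c;h}\le h^{1/c-1/b}\|f\|_{L^b}.\tag{2.8}$$
On a time interval $[0,T_0]$ with $T_0\le1$, and for $\gamma,g\in[0,\frac12]$, define the Banach lattice $X^{\gamma,g}$ by
$$\|u\|_{X^{\gamma,g}}=\sup_{h\le1}\big\|\,\|u(t)\|_{b(\gamma),c;h}\big\|_{L^{1/\gamma}_t},\qquad \frac1c=\frac12+g .$$
Thus $X^{0,0}=L^\infty_tL^2_x$. Replacing $u$ by $u(\lambda t,\lambda x)$, and rescaling $h$ and $T_0$ accordingly, multiplies the norm by $\lambda^{\gamma-g-n/2}$.

**Lemma 3** (cf. [T, §3]). *If $0\le\gamma<1/2$ and $\Box u_0=0$, then $\|u_0\|_{X^{\gamma,0}}\lesssim\|(u_0,\partial_tu_0)(0)\|_{\mathcal H^\gamma}$.*

*Proof.* Frequencies below $1$ are handled by (2.8) and Bernstein's inequality. For the rest, it suffices to bound $\|e^{it|D|}f\|_{b(\gamma),2;h}$ in $L^{1/\gamma}(\mathbb R)$ by $C\|f\|_{\dot H^\gamma}$. This estimate is scale invariant, so take $h=1$.

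For large frequencies, use local orthogonality, Minkowski's inequality and (2.5). For bounded frequencies, use (2.8) and the usual Strichartz estimate, which needs $(n+1)\gamma/d\ge\gamma$ homogeneous derivatives. ∎

## 3. Size estimates for the Duhamel operator

Put $q=2(d+2)/d$, $g_0=\frac12-\frac1q=\frac1{d+2}$ and $I_R=\{t:R\le1+|t|<2R\}$.

We use the Bourgain–Demeter theorem [BD, Theorem 1.2]. It states that if $z$ has spectrum within $K^{-2}$ of the truncated light cone in $\mathbb R^{1+n}$, and $z_\tau$ are its pieces in sectors of aperture $K^{-1}$, then
$$\|z\|_q^2\le C_\varepsilon K^\varepsilon\sum_\tau\|z_\tau\|_q^2 .$$

**Lemma 4.** *For $1\le R\le\lambda$ and $h\le\lambda$,*
$$\|e^{it|D|}P_1f\|_{L^q(I_R\times\mathbb R^n)}\lessapprox h^{dg_0}\|f\|_{\ell^2L^q(h)} .$$

*Proof.* Let $z=\chi(t/R)e^{it|D|}P_1f$, where $\chi$ is Schwartz, $\chi\ge1$ on $[-2,2]$, and $\operatorname{supp}\hat\chi\subset[-1,1]$. Split $z=\sum z_\theta$ smoothly into sectors of aperture $R^{-1/2}$ with unit directions $\omega_\theta$. Fix a large integer $M$ and put $K=R^{1/(2M)}$. Define
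$$r_\theta(t,x)=|t+x\cdot\omega_\theta|+R^{-1/2}|x-(x\cdot\omega_\theta)\omega_\theta|,$$
$$S_\theta(t,x)^2=R^{-d/2}\int|f(y)|^2\big(1+K^{-2}r_\theta(t,x-y)\big)^{-N}dy .$$
The kernel defining $z_\theta$ is $O(R^{-d/2}(1+r_\theta)^{-N})$. Hence $|z_\theta|\lesssim S_\theta$ by Cauchy–Schwarz.

Group the sectors into a tree whose vertices at level $j$ have aperture $\sim K^{-j}$, for $0\le j\le M$. For a vertex $\tau$, let $z_\tau=\sum z_\theta$ and $S_\tau^2=\sum S_\theta^2$, summing over the leaves below $\tau$.

Let $\tau$ have aperture $\nu=K^{-j}$, $j<M$, and direction $\omega$. Tile spacetime by translates $B$ of a box comparable to
$$|t|\le K^2\nu^{-2},\qquad |t+x\cdot\omega|\le K^2,\qquad |x-(x\cdot\omega)\omega|\le K^2\nu^{-1}.$$
Lorentz rescaling turns $B$ into a cube of side $\sim K^2$. Decoupling therefore gives
$$\|z_\tau\|_{L^q(B)}^2\le C_\varepsilon K^\varepsilon\sum_{\tau'}\|z_{\tau'}\|^2_{L^q(\psi_B)},$$
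where $\tau'$ runs over the children of $\tau$ and $\psi_B$ decays rapidly away from $B$.

For $\theta$ below $\tau$, the seminorm $r_\theta$ is $O(K^2)$ on the displayed box. So each $S_{\tau'}$ is comparable to a constant on $B$ and varies at most polynomially between boxes. Hölder's inequality gives
$$\Big(\sum a_{\tau'}^2\Big)^{q/2}\le S_\tau^{q-2}\sum a_{\tau'}^qS_{\tau'}^{2-q}.$$
Applying this on each $B$ and summing, we get
$$\int|z_\tau|^qS_\tau^{2-q}\le C_\varepsilon K^\varepsilon\sum_{\tau'}\int|z_{\tau'}|^qS_{\tau'}^{2-q}.$$
After $M$ iterations, with $S^2=\sum_\theta S_\theta^2$,
$$\int|z|^qS^{2-q}\lessapprox\sum_\theta\int|z_\theta|^2\lesssim R\|f\|_2^2 .\tag{3.1}$$

Next we bound $S$. If $t\in I_R$ and $r_\theta(t,x)\le r$ with $r\ge1$, then $|x+t\omega_\theta|\lesssim rR^{1/2}$ and $||x|-|t||\lesssim r^2$. The first inequality holds for only $O(r^d)$ sectors. Hence $\sum_\theta(1+r_\theta)^{-N}\lesssim\langle|x|-|t|\rangle^{-2}$. A sphere meets a cube of side $h$ in area $O(h^d)$, so for $t\in I_R$,
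$$S^2\lesssim K^{2N}R^{-d/2}h^d\|f\|^2_{\ell^2L^\infty(h)} .$$
Since $(q-2)/2=2/d$ and $M$ is arbitrary, (3.1) yields
$$\|e^{it|D|}P_1f\|_{L^q(I_R\times\mathbb R^n)}\lessapprox h^{dg_0}\|f\|_2^{2/q}\|f\|_{\ell^2L^\infty(h)}^{1-2/q}.\tag{3.2}$$

Finally, put $a_Q=h^{-n/q}\|f\|_{L^q(Q)}$. Write $f=\sum_{j\ge0}f^j$, where on each $Q$ the piece $f^0$ carries the values $|f|\le a_Q$, and $f^j$ carries the values $|f|\sim2^ja_Q$. Then
$$\|f^j\|_{\ell^2L^\infty(h)}\lesssim2^j\|a\|_{\ell^2},\qquad \|f^j\|_2\lesssim2^{-j(q-2)/2}h^{n/2}\|a\|_{\ell^2}.$$
By (3.2), each $f^j$ obeys the desired bound. For $j\ge C\log(2+h)$, use instead the Strichartz bound $C\|f^j\|_2$, which sums geometrically. ∎

For a pair $(\gamma,g)$, write $g^+=\max(g,2\gamma/d)$.

**Lemma 5.** *Suppose that $\frac2A+\frac da=2+\frac d2+2\gamma$ and $\min(\frac1A,\frac1a)\ge\frac12+g^+$. Let $\frac1c=\frac12+g$. Then, for $R,h$ as in Lemma 4,*
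$$\Big\|\int_{I_R}e^{\pm it|D|}P_1H(t)\,dt\Big\|_{b(\gamma),c;h}\lessapprox R^{-2\gamma}\|H\|_{L^A_tL^a_x}.$$

*Proof.* Put $\eta=2\gamma/d$. We interpolate the following four bounds with the indicated weights.

| Source | Target $(b,c)$ | Norm | Weight |
|---|---|---|---|
| $L^1L^1$ | $(\infty,c_1)$, any $c_1\in[1,2]$ | $\lesssim R^{-d/2}$ | $2\eta$ |
| $L^{q'}L^{q'}$ | $(2,q')$ | $\lessapprox1$ | $(d+2)(g^+-\eta)$ |
| $L^1L^2$ | $(2,2)$ | $\lesssim1$ | $2(\frac1A-\frac12-g^+)$ |
| $L^2L^{b(1/2)'}$ | $(2,2)$ | $\lesssim1$ | $d(\frac1a-\frac12-g^+)$ |

The first follows from the kernel bound $R^{-d/2}\langle|x|-|t|\rangle^{-N}$. The second is dual to Lemma 4. The last two are the energy estimate and the dual endpoint Strichartz estimate.

The weights are nonnegative and sum to $1$. Choose $c_1$ so that $2\eta(\frac1{c_1}-\frac12)=\min(g,\eta)$. The Riesz–Thorin theorem for mixed norms gives the claim. ∎

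**Proposition 6.** *Let $\alpha<1$, $0\le s<1/2$ and $\delta>0$. Let $\gamma,g,\gamma_1,g_1\in[0,\frac12]$ and $\vartheta\ge0$ satisfy*

*(i) $\gamma+\gamma_1+\vartheta\ge\beta+g^+$;*

*(ii) $\frac12+\beta-\gamma_1-\vartheta\ge\frac d2g^+$;*

*(iii) $g_1\le\frac{1-\alpha}2$ and $\gamma\le\gamma_1+\delta+\frac\alpha2$.*

*If $|H|\le|u|^\alpha|v|$, then*
$$\|P_\lambda\Box^{-1}H\|_{X^{\gamma,g}}\lessapprox\lambda^{E}\|u\|_{X^{s,0}}^\alpha\|v\|_{X^{\gamma_1,g_1}},\qquad E=(\gamma-g)-(\gamma_1-g_1)-\delta+\vartheta .$$
*The same bound holds for $\lambda^{-1}\partial_tP_\lambda\Box^{-1}H$.*

We call $(\gamma_1,g_1)$ the *input* and $(\gamma,g)$ the *output*.

*Proof.* Rescale to frequency $1$. The time interval now has length at most $\lambda$, and $h\le\lambda$. Normalize the rescaled norms of $u$ and $v$ to be $1$. Put
$$\Gamma=\alpha s+\gamma_1+\vartheta,\qquad \frac1a=\frac p2-\frac{2\Gamma}d,\qquad \frac1A=1-\frac{d\alpha}4+\Gamma+\gamma .$$
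By (2.1), (i) and (ii), these exponents satisfy the hypotheses of Lemma 5.

Let $\tilde H=|D|^{-1}\tilde P_1H$, where $\tilde P_1$ is a fattened projection. Apply Hölder's inequality on each unit cube, which (iii) permits, then over the cubes, and then in time. This gives
$$\|\tilde H\|_{L^{1/\Gamma}L^a}\lesssim\|H\|_{L^{1/\Gamma}\ell^aL^1(1)}\lesssim\lambda^\vartheta .$$

Consider the part of the Duhamel integral with $t-t'\in I_R$. By Lemma 5, its spatial norm at time $t$ is
$$\lessapprox R^{-2\gamma+1/A-\Gamma}\|\tilde H\|_{L^{1/\Gamma}([t-2R,t];L^a)}.$$
Take the $L^{1/\gamma}_t$ norm by summing over $O(\lambda/R)$ intervals of length $R$. The result is
$$\lessapprox R^{1-d\alpha/4}(\lambda/R)^{(\gamma-\Gamma)_+}\lambda^\vartheta\le\lambda^{1-d\alpha/4+\vartheta},$$
because $(\gamma-\Gamma)_+\le1-d\alpha/4$ by (iii) and (2.1). Sum over dyadic $R$ and undo the scaling. ∎

For low frequencies, the same Hölder estimate and Bernstein's inequality give
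$$\|P_{\le\lambda}H\|_{L^1L^2}\le C_\lambda T_0^{1-\alpha s-\gamma_1}\|u\|_{X^{s,0}}^\alpha\|v\|_{X^{\gamma_1,g_1}}.\tag{3.3}$$
Use (3.3) and (2.8) below a large frequency, and Proposition 6 above it. Whenever $E<0$, this gives
$$\|\Box^{-1}H\|_{X^{\gamma,g}}\le c(T_0)\|u\|_{X^{s,0}}^\alpha\|v\|_{X^{\gamma_1,g_1}},\qquad c(T_0)\to0\text{ as }T_0\to0 .\tag{3.4}$$

## 4. The first iterate

In this section we assume
$$\delta>0,\qquad s<\sigma<s+\min(s,\alpha/4).\tag{4.1}$$
It follows from (2.1) that $0<s<\beta<\frac12$ and $\frac2d<\frac3n<\alpha<\min(1,\frac4d)$.

**Proposition 7.** *There is $\varepsilon_0>0$ such that every free solution $u_0$ with data of $\mathcal H^s$ norm $A$ satisfies*
$$\|P_\lambda\Box^{-1}F(u_0)\|_{L^\infty L^2}+\lambda^{-1}\|\partial_tP_\lambda\Box^{-1}F(u_0)\|_{L^\infty L^2}\lesssim\lambda^{-s-\varepsilon_0}A^p .$$

The class (1.2) is invariant under $F\mapsto A^{-p}F(A\,\cdot)$, so we may normalize amplitudes at any stage. We may also assume that $\lambda$ is large.

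### Step 1. Truncation and scaling

Fix a large constant $C_0$. We first remove two parts of $u_0$, using Proposition 6 with output $(0,0)$.

- The frequencies below $C_0\lambda$ have $X^{\beta,0}$ norm $O(\lambda^{\beta-s})$. With input $(\beta,0)$ and $\vartheta=0$, removing them costs $\lessapprox\lambda^{-s-\delta}$.
- The frequencies above $\lambda^3$ have $X^{0,0}$ norm $O(\lambda^{-3s})$. With input $(0,0)$ and $\vartheta=\beta$, removing them costs $\lessapprox\lambda^{\sigma-3s}$. This is acceptable because $\sigma<2s$.

Now rescale the output frequency to $1$. What remains is $u=\operatorname{Re}e^{it|D|}f$, with $\hat f$ supported in $C_0\le|\xi|\le\lambda^2$. For an interval $I$ of length at most $\lambda$, put $\mathcal RH=\int_Ie^{-it|D|}P_1H(t)\,dt$. We shall prove
$$\|\mathcal RF(u)\|_2\lessapprox\lambda^{e_*}\|f\|_{H^s}^p,\qquad e_*=\max\Big\{1-\frac{d\alpha}4,\ \frac12-ps-\min\Big(s,\frac\alpha4\Big)\Big\}.\tag{4.2}$$
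The other half wave follows by complex conjugation. Undoing the scaling then proves the proposition, because
$$e_*+\alpha(\tfrac n2-s)-2=\max\{-\delta,\ \sigma-s-\min(s,\tfrac\alpha4)\}<0 .$$

### Step 2. Telescoping in angle

For dyadic $\nu$ between $\nu_*\sim\lambda^{-1/2}$ and $1$, take nested partitions $\mathcal T_\nu$ of the sphere into cells of diameter at most $\nu$, such that each cap of radius $\nu$ meets $O(1)$ cells.

For $\tau\in\mathcal T_\nu$, let $f_\tau$ be the Fourier restriction of $f$ to directions within $10\nu$ of $\tau$. Put $u_\tau=\operatorname{Re}e^{it|D|}f_\tau$, and let $\hat\tau$ be the parent of $\tau$. Since $u_\tau=u$ when $\nu=1$,
$$\mathcal RF(u)=\sum_{\tau\in\mathcal T_{\nu_*}}1_\tau(D)\mathcal RF(u_\tau)+\sum_{\nu<1}\sum_{\tau\in\mathcal T_\nu}1_\tau(D)\mathcal R\big(F(u_{\hat\tau})-F(u_\tau)\big).$$
For fixed $\nu$ the terms are orthogonal. It therefore suffices to bound each term by $\lessapprox\lambda^{e_*}\|f_{\hat\tau}\|_{H^s}^p$.

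If $\nu\le10^{-3}$, rotate so that $e_1\in\tau$ and use the coordinates $(\nu^2t,\ x_1+t,\ \nu x')$. The phase becomes (2.2). For larger $\nu$, make no change. In both cases the new interval $I$ has length at most a dyadic number $T\sim\nu^2\lambda$, with $T\ge1$.

A bound $T^{e_*}$ in the new coordinates gives the bound $\nu^{d\alpha/2-2}T^{e_*}\lesssim\lambda^{e_*}$ in the old ones. So it is enough to prove the bound $T^{e_*}$.

In the first sum $T\sim1$, and the bound follows from $\|F(v)\|_{2/p}\lesssim\|v\|_2^p$ and Bernstein's inequality.

For a term of the second sum, let $w=(w^1,w^2)$ be the pair of rescaled waves coming from $f_\tau$ and $f_{\hat\tau}-f_\tau$. From now on $f_k$ denotes $w_k(0)$, normalized so that $\sum|k|^{2s}\|f_k\|_2^2=1$. Put
$$H=F(\operatorname{Re}(w^1+w^2))-F(\operatorname{Re}w^1).$$
By duality, we must prove
$$\Big|\int_I\!\int H\cdot\bar z\,dx\,dt\Big|\lessapprox T^{e_*}\tag{4.3}$$
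for waves $z$ with $\|z(0)\|_2=1$ and spectrum in $\Sigma$, the rescaled support of $1_\tau(D)P_1$. By construction, the spectrum of $w^2$ is at angle $\gtrsim1$ from $\Sigma$.

### Step 3. Cancellation along null directions

Let $\Pi$ be a smooth spacetime multiplier equal to $1$ on $\{(\varphi(\xi),\xi):\xi\in\Sigma\}$ and supported in a small fixed neighbourhood of this set. In (4.3) we may replace $1_IH$ by $G=\Pi(1_IH)$. Define
$$U^2=\sum_k\rho_k,\qquad V_0^2=\sum_k|k|^{-2}\rho_k,\qquad V_\omega^2=\sum_k\min\big(1,|k|\angle(k,\omega)^2\big)^2\rho_k .$$
We claim that, pointwise,
$$|G|\lesssim\langle\operatorname{dist}(t,I)\rangle^{-2}\,U^\alpha\Big(V_0+\inf_{\omega\in\Omega}V_\omega\Big)+\langle\operatorname{dist}(t,\partial I)\rangle^{-2}\,U^p .\tag{4.4}$$
It suffices to prove this for each fixed $\omega$, with a uniform constant. Every $\omega$ is at angle $\gtrsim1$ either from the spectrum of $w^2$ or from $\Sigma$.

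In the first case, $|H|\lesssim|w|^\alpha|w^2|$, and $|w^2|^2*\psi\lesssim V_\omega^2$ by (2.6). Hölder's inequality gives (4.4), since $\alpha<1$.

In the second case, let $\mathcal S$ be the translation $\mathcal Sv(t,x)=v(t+c,x-c\nabla\varphi(\omega))$, where $c$ is a small constant. By (2.3), the symbol of $1-\mathcal S$ is bounded away from zero on the support of $\Pi$. Hence $G=\Pi'(1-\mathcal S)(1_IH)$, where $\Pi'$ has a uniformly Schwartz kernel. By (1.2),
$$|(1-\mathcal S)(1_IH)|\lesssim1_I(|w|+|\mathcal Sw|)^\alpha|w-\mathcal Sw|+1_{\{\operatorname{dist}(t,\partial I)\le c\}}|\mathcal Sw|^p .$$
On waves, $1-\mathcal S$ has symbol $1-e^{ic(\varphi(\xi)-\xi\cdot\nabla\varphi(\omega))}$. Near the cube at $k$, this symbol and its derivatives are
$$O\big(\min(1,|k|\angle(k,\omega)^2)+|k|^{-1}\big).$$
So (2.6) and Hölder's inequality again give (4.4).

The last term in (4.4) contributes $O(1)$ to (4.3), because $U$ is bounded in $L^\infty_t(L^2\cap L^\infty)$. For the other terms, the decay in $t$ lets us work on a single dyadic time slab of length $T$.

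By (2.5) and Minkowski's inequality, the norms
$$\|U\|_{L^{1/s}L^{b(s)}},\qquad \|V_0\|_{L^{1/\beta}L^{b(\beta)}},\qquad \|z\|_{L^2L^{b(1/2)}}$$
are all $O(1)$. By (2.1), $\alpha/b(s)+1/b(\beta)+1/b(\frac12)=1$. Therefore
$$\iint U^\alpha V_0|z|\lesssim T^{1/2-\alpha s-\beta}=T^{1-d\alpha/4}.$$
Only the term containing $\inf_\omega V_\omega$ remains.

### Step 4. Reduction to one angular scale

For dyadic $\theta\le1$, put $a_k^\theta=\min(1,|k|\theta^2)^2$ if $|k|\theta\ge C_1$, and $a_k^\theta=0$ otherwise. Define
$$W_\theta^2=\inf_{\omega\in\Omega}\sum_{\angle(k,\omega)\ge\theta}a_k^\theta\rho_k .$$
Only $O(\log\lambda)$ values of $\theta$ contribute. We claim that
$$\inf_\omega V_\omega\lessapprox V_0+\max_\theta W_\theta .\tag{4.5}$$

Fix a point of spacetime and a number $M>\max_\theta W_\theta^2$. Let $m_\theta$ be the measure on directions that gives mass $a_k^\theta\rho_k$ to $k/|k|$. It increases with $\theta$. For each $\theta$, there is a cap $c_\theta$ of radius $\theta$ outside which $m_\theta$ has mass less than $M$.

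Let $\theta_0$ be the least $\theta$ for which $m_\theta$ has total mass greater than $2M$, and let $\omega$ be the centre of $c_{\theta_0}$. If there is no such $\theta$, take any $\omega$. By monotonicity, $c_\theta$ meets $c_{\theta_0}$ whenever $\theta\ge\theta_0$. Hence, for every $\theta$,
$$m_\theta\{\angle(\cdot,\omega)\ge3\theta\}\le2M .$$
Summing over the annuli $3\theta\le\angle(k,\omega)<6\theta$ controls all terms of $V_\omega^2$ with $\angle(k,\omega)\ge6C_1/|k|$. The other terms total $O(V_0^2)$. This proves (4.5).

Fix $\theta$ and write $W=W_\theta$ and $a_k=a_k^\theta$. It remains to prove, on the slab,
$$\iint U^\alpha W|z|\lessapprox T^{e_*}.\tag{4.6}$$

We have $W\le U\lesssim1$, and $W$ is comparable to a constant on each unit cube. The set where $W\le\lambda^{-1/\alpha}$ contributes $O(1)$, since $U^\alpha W\le W^\alpha U$. After a logarithmic loss, we may therefore restrict to a finite union of unit cubes on which $W\sim\eta$, for a fixed number $\eta>0$.

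### Step 5. Decomposition into clusters

Given a set $X$, assign to a dyadic spacetime cube $B$ of side $J\in[1,T]$ the *score*
$$\min\big(J,\ J^{-d/2}|X\cap B|\big).$$
Start with the level set above. Choose a cube of largest score, remove the part $E$ of the set that lies in it, and repeat with what remains. Call the removed sets *clusters*. Their scores are nonincreasing and lie in $[1,T]$.

Fix dyadic $K$ and $J$. Let $X$ be any union of clusters with score in $[K,2K)$ and side $J$. These clusters lie in distinct cubes, and
$$J\ge K,\qquad |E|\ge KJ^{d/2}.\tag{4.7}$$
The first of them had maximal score when it was chosen. Hence every dyadic cube $B'$ of side $J'\in[2K,T]$ satisfies
$$|X\cap B'|\le2K(J')^{d/2}.\tag{4.8}$$

It follows that
$$\int_X\rho_k\lessapprox\min(T,K|k|)\,\|f_k\|_2^2,\qquad \int_X|z|^2\lessapprox K .\tag{4.9}$$
The bound by $T$ is conservation of the $L^2$ norm. For the other bound, apply the $TT^*$ method on $L^2(X)$.

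- Time separations $O(K|k|)$ contribute $O(K|k|)$ by unitarity.
- At time separation $\sim J'|k|$ with $J'\ge2K$, the kernel (2.4) has size $(J')^{-d/2}$. It decays rapidly away from a tube covered by $O(|k|)$ cubes of side $J'$. Schur's test and (4.8) give $O(K|k|)$.

Summing over dyadic $J'$ bounds $\int_X|w_k|^2$. Averaging over translates of $w_k$ bounds $\int_X\rho_k$. The proof for $z$ is the same.

Put $R=T/K$. Since $\min(R,|k|)\le R^{1-2s}|k|^{2s}$, (4.9) gives $\int_XU^2\lessapprox KR^{1-2s}$. By Hölder's inequality,
$$\mathcal I:=\Big(\int_XU^\alpha W|z|\Big)^2\lessapprox K^{1+\alpha}R^{\alpha(1-2s)}\,\eta^2|X|^{1-\alpha}.\tag{4.10}$$

### Step 6. Counting the clusters

For every cluster $E$ and every $\omega\in\Omega$, the definition of $W$ gives
$$\sum_{\angle(k,\omega)\ge\theta}a_k\int_E\rho_k\ge2c\,\eta^2|E|,$$
with $c>0$ fixed. Let $\Lambda$ be the least dyadic number such that
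$$\sum_{|k|<2\Lambda}a_k\int_E\rho_k\ge c\,\eta^2|E| .\tag{4.11}$$
By minimality of $\Lambda$,
$$\sum_{|k|\ge\Lambda,\ \angle(k,\omega)\ge\theta}a_k\int_E\rho_k\ge c\,\eta^2|E|\qquad\text{for every }\omega .\tag{4.12}$$
After further logarithmic losses, we may take $X$ to be the union of the clusters with given $K$, $J$ and $\Lambda$.

Put $L=\max(\Lambda,\theta^{-2})$. Since $a_k\le\min(1,(|k|\theta^2)^{2s})$,
$$\sum_{|k|\ge\Lambda}a_k\|f_k\|_2^2\le L^{-2s}.$$
From (4.12) and conservation of the $L^2$ norm we get $\eta^2|E|\lesssim JL^{-2s}$ and $\eta^2|X|\lesssim TL^{-2s}$. From (4.11) and (4.9) we get $\eta^2|X|\lessapprox K\Lambda^{1-2s}$. Together with (4.7), these give
$$\eta^2\lesssim K^{-1}J^{1-d/2}L^{-2s},\qquad \eta^2|X|\lessapprox KL^{-2s}\min(R,L).\tag{4.13}$$

Next apply (4.12) with $\omega=k'$, multiply by $a_{k'}\int_E\rho_{k'}$, and sum over $|k'|\ge\Lambda$. This gives
$$(\eta^2|E|)^2\lesssim\sum_{\substack{|k|,|k'|\ge\Lambda\\ \angle(k,k')\ge\theta}}a_ka_{k'}\int_E\rho_k\int_E\rho_{k'} .$$
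By (2.7), $\sum_E(\eta^2|E|)^2\lesssim J^2L^{1/2}L^{-4s}$. The same sum is also $\lesssim JL^{-2s}\cdot TL^{-2s}\le J^2RL^{-4s}$. Using (4.7), we obtain
$$\eta^4|X|\lesssim K^{-1}J^{2-d/2}L^{-4s}\min(R,L^{1/2}).\tag{4.14}$$

*Case $\alpha\le1/2$.* Here $d\ge4$, so we may replace $J$ by $K$ in (4.14). Write $\eta^2|X|^{1-\alpha}=(\eta^2|X|)^{1-2\alpha}(\eta^4|X|)^\alpha$. Then (4.10) gives
$$\mathcal I\lessapprox K^{2-d\alpha/2}\cdot R^{\alpha(1-2s)}L^{-2s}\min(R,L)^{1-2\alpha}\min(R,L^{1/2})^\alpha .$$
The factor after the dot is largest at $L=1$, $L=R$ or $L=R^2$. Its values there are
$$R^{\alpha(1-2s)},\qquad R^{1-2ps-\alpha/2},\qquad R^{1-2ps-2s}.\tag{4.15}$$

*Case $\alpha>1/2$.* Write $\eta^2|X|^{1-\alpha}=(\eta^4|X|)^{1-\alpha}(\eta^2)^{2\alpha-1}$. The resulting power of $J$ is $1-d\alpha/2<0$, so we may again replace $J$ by $K$. This gives
$$\mathcal I\lessapprox K^{2-d\alpha/2}\cdot R^{\alpha(1-2s)}L^{-2s}\min(R,L^{1/2})^{1-\alpha}.$$
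The factor after the dot is largest at $L=1$ or $L=R^2$. There it takes the first or third value in (4.15).

By (2.1), $\alpha(1-2s)\le2-d\alpha/2\le2e_*$. So in both cases $\mathcal I\lessapprox(KR)^{2e_*}=T^{2e_*}$. This proves (4.6), and with it Proposition 7. ∎

## 5. Proof of Theorem 1(a)

If $s>0$ and $\sigma\le s$, the theorem is contained in the results quoted in the introduction.

If $s=0$, then $\sigma<0$. Apply Proposition 6 with input and output $(0,0)$ and $\vartheta=\max(\beta,0)$. Then $E=\max(-\delta,\sigma)<0$, and (3.4) gives a contraction in $C_tL^2$.

We may therefore assume (4.1).

### Choice of spaces

Put
$$m=\sigma-s,\qquad \kappa=\tfrac12\min\big(\delta,\ s-m,\ \tfrac\alpha4-m\big)>0,$$
$$\gamma=\max\Big(\beta,\ \frac d{d-2}(m+\delta)\Big),\qquad g=\gamma-s-\delta+\kappa .$$
Since $\beta=s+m+\delta$, we have $\gamma>s$ and $g>0$. We claim that $\gamma<\frac12$ and
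$$\gamma+s\ge\beta+g^+,\qquad \tfrac12+\beta-\gamma\ge\tfrac d2g^+,\qquad g\le\min\big(\tfrac{1-\alpha}2,\tfrac\alpha2\big).\tag{5.1}$$
The first inequality holds because both $\gamma-g$ and $\gamma-2\gamma/d$ are at least $m+\delta$. For the others there are two cases.

- Suppose $\gamma=\beta$. Then $g=m+\kappa\le\min(s,\alpha/4)$, so $g^+\le1/d$. Also $s<\sigma<\frac{1-\alpha}2$. The claims follow.
- Suppose $\gamma=\frac d{d-2}(m+\delta)$. Then $g\le\gamma-m-\delta=2\gamma/d$, so $\frac d2g^+=\gamma$. Moreover $2\gamma/d\le2(m+\delta)\le\sigma+2\delta=\frac{1-\alpha}2$. Since $\alpha>2/d$, we get $2\gamma\le\frac d{d-2}\cdot\frac{1-\alpha}2<\frac12$. The claims follow.

Let $Y=X^{s,0}$ and $Z=X^{\gamma,g}$. By (5.1), Proposition 6 applies with $\vartheta=0$ in each of the following cases.

| Row | Input | Output | $E$ |
|---|---|---|---|
| 1 | $Y$ | $Z$ | $-\kappa$ |
| 2 | $Y$ | $X^{\gamma,0}$ | $\gamma-s-\delta$ |
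| 3 | $Z$ | $Z$ | $-\delta$ |
| 4 | $Z$ | $Y$ | $\kappa-2\delta$ |
| 5 | $Z$ | $L^\infty L^2$ | $\kappa-2\delta-s$ |

### Existence

Let $u_0$ be the free solution and let $u_1=\Box^{-1}F(u_0)$. By Lemma 3, $u_0\in Y$. By row 1, $u_1\in Z$.

Hölder's inequality between Proposition 7 and row 2 gives
$$\|P_\lambda u_1\|_Y\lessapprox\lambda^{-(1-s/\gamma)(s+\varepsilon_0)+(s/\gamma)(\gamma-s-\delta)}\le\lambda^{-s\delta/\gamma}.$$
So $u_1\in Y\cap Z$, with norm bounded in terms of the data, uniformly for $T_0\le1$.

Write $u=u_0+u_1+w$. The equation becomes
$$w=\Box^{-1}\big(F(u_0+u_1+w)-F(u_0)\big).$$
By rows 3 and 4 and (3.4), the right side is a contraction on the unit ball of $Y\cap Z$, once $T_0$ is small in terms of the norm of the data.

Let $v=u-u_0$. By Proposition 7 and row 5, there is $\varepsilon_1>0$ such that
$$\|P_\lambda v\|_{L^\infty L^2}+\lambda^{-1}\|\partial_tP_\lambda v\|_{L^\infty L^2}\lesssim\lambda^{-s-\varepsilon_1}.\tag{5.2}$$
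Together with (3.3), this gives $(u,\partial_tu)\in C([0,T_0];\mathcal H^s)$.

### Uniqueness and continuity

Let $u,\tilde u\in Y$ be any two solutions, with free parts $u_0,\tilde u_0$ and Duhamel parts $v,\tilde v$. By row 1, $v,\tilde v\in Z$. Rows 1 and 3 give
$$\|v-\tilde v\|_Z\lesssim c(T_0)\big(\|u\|_Y+\|\tilde u\|_Y\big)^\alpha\big(\|u_0-\tilde u_0\|_Y+\|v-\tilde v\|_Z\big).$$
On a short interval the last term can be absorbed. Repeating this on consecutive intervals proves uniqueness in $Y$.

The same inequality shows that the constructed $v$ depends continuously on the data in $Z$. By (3.3), each $P_{\le\lambda}(v,\partial_tv)$ then depends continuously on the data in $C_t\mathcal H^s$. By (5.2), the remaining frequencies are uniformly small on bounded sets of data. This proves continuous dependence. ∎

## 6. Ill-posedness

### Radiating beams

Let $T\to\infty$ and put $\Lambda_1=T\log T$. We use two choices of parameters:
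$$\text{(I)}\quad M=1,\ \ \Lambda=T^2\log T;\qquad\qquad \text{(II)}\quad M=T^{1/2},\ \ \Lambda=T\log T .$$
Define
$$\theta_1=\Lambda_1(x_1+t),\qquad \theta_2=\Lambda(x_1+t),\qquad \theta_3=\sqrt{\Lambda+\tfrac14}\;x_2,$$
$$\Phi_j=\cos(j\theta_2)+\cos(\theta_2+t/2)\cos\theta_3\qquad(j=1,2).$$
Since $\Lambda^2+(\Lambda+\frac14)=(\Lambda+\frac12)^2$, each $\Phi_j$ is a sum of three exact plane waves.

Let $B\ge0$ be a nonzero function with $\hat B\in C_c^\infty$, and put $\tilde x=(x_1+t,\ x_2/M,\ x_3,\dots,x_n)$. There are real free solutions with Schwartz data such that, uniformly for $0\le t\le T$,
$$v_1=B(\tilde x)\cos\theta_1+o(1)\langle\tilde x\rangle^{-n},\qquad v_2=B(\tilde x)\Phi_j+o(1)\langle\tilde x\rangle^{-n}.\tag{6.1}$$

To construct them, take each plane wave, with spatial frequency $\xi$, and replace it by $\operatorname{Re}e^{it|D|}(e^{i\xi\cdot x}B(\tilde x)|_{t=0})$. For an envelope frequency $\zeta$, the phase error is
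$$t(|\xi+\zeta|-|\xi|-\zeta_1)=O\Big(\frac T{\Lambda_1}+\frac T{M\sqrt\Lambda}\Big)=o(1).$$
Its derivatives with respect to $(\zeta_1,M\zeta_2,\zeta_3,\dots,\zeta_n)$ obey the same bound. This gives (6.1).

**Lemma 8.** *Let $\Psi(\theta_1,\theta_2,\theta_3,t)$ be real, continuous, $2\pi$-periodic in each $\theta_i$ and $4\pi$-periodic in $t$. In case (II), assume that it does not depend on $\theta_1$. Suppose that its mean $\bar\Psi(t)$ over the $\theta_i$ is not constant.*

*Then $B$ and $\chi\in C_c^\infty(\{\zeta_n>0\})$ can be chosen so that every $G=B(\tilde x)^p\Psi+o(1)\langle\tilde x\rangle^{-n}$ satisfies, for large $T$,*
$$\sup_{0\le t\le T}\|\chi(D)\Box^{-1}G(t)\|_2\gtrsim(TM)^{1/2}.$$

*Proof.* Choose a frequency $\ell>0$ at which $\bar\Psi$ has a nonzero Fourier coefficient. Dilate $B$ so that $\widehat{B^p}(\ell e_n)\ne0$, and take $\chi=1$ near $\ell e_n$. Put $\mathcal RG=\int_0^Te^{-it|D|}\chi(D)G\,dt$.

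Plancherel's theorem and the substitution $\zeta_n\mapsto|\zeta|$ show that $e^{it|D|}\chi(D)$ maps $L^2$ to $L^\infty_{x_n}L^2_{t,x_1,\dots,x_{n-1}}$. By duality,
$$\|\mathcal RG\|_2\lesssim\|\langle x_n\rangle G\|_{L^2([0,T]\times\mathbb R^n)}.\tag{6.2}$$
So the error term in $G$ contributes $o((TM)^{1/2})$.

The term $B^p(\Psi-\bar\Psi)$ also contributes $o((TM)^{1/2})$. Indeed, by (6.2) we may approximate $B^p$ by a function with compact spectrum, and $\Psi-\bar\Psi$ by a trigonometric polynomial with mean zero in the $\theta_i$. Each resulting mode has spatial frequency tending to infinity, so $\chi(D)$ eventually annihilates it.

The remaining term $\mathcal R(B^p\bar\Psi)$ has Fourier transform
$$M\chi(\zeta)\,\widehat{B^p}(\zeta_1,M\zeta_2,\zeta_3,\dots,\zeta_n)\int_0^Te^{-it(|\zeta|-\zeta_1)}\bar\Psi(t)\,dt .$$
For a small constant $c$, this has modulus $\gtrsim MT$ on the set
$$|\zeta-\ell e_n|<c,\qquad |\zeta_2|<c/M,\qquad \big||\zeta|-\zeta_1-\ell\big|<c/T .$$
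This set has measure $\sim(MT)^{-1}$. Hence $\|\mathcal RG\|_2\gtrsim(TM)^{1/2}$.

Finally, let $V=\chi(D)\Box^{-1}G$. Then $\|\mathcal RG\|_2=\|(\partial_t+i|D|)V(T)\|_2$ and $\|\partial_t^2V\|_2\lesssim\|V\|_2+M^{1/2}$. Taylor's formula on $[T-1,T]$ gives $\|\mathcal RG\|_2\lesssim\sup_t\|V\|_2+M^{1/2}$, which completes the proof. ∎

We need two families of nonconstant means.

First, for $0<r<2$, the mean of $|\Phi_1|^r$ is a positive multiple of
$$\int_0^{2\pi}\big(1+2\cos(t/2)\cos\theta_3+\cos^2\theta_3\big)^{r/2}d\theta_3 .$$
Pair $\theta_3$ with $\theta_3+\pi$. By strict concavity, the mean is smaller at $t=0$ than at $t=\pi$.

Second, let $F(u)=|u|^\alpha u$. The integral $\int_0^{2\pi}F(a+r\cos\theta_3)\,d\theta_3$ is strictly increasing in $r\ge0$ when $a>0$, and strictly decreasing when $a<0$. Also, $|\cos\theta_2|>|\sin\theta_2|$ exactly when $\cos2\theta_2>0$. So the mean of $F(\Phi_2)$ is larger at $t=0$ than at $t=\pi$.

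Below we put $\mu=T\log T$ and use the waves $v_i(\mu t,\mu x)$ on the interval $[0,T/\mu]$, whose length tends to $0$. Their data have $\mathcal H^s$ norms comparable to $M^{1/2}\mu^{s-n/2}\Lambda_1^s$ and $M^{1/2}\mu^{s-n/2}\Lambda^s$, respectively.

### Proof of Theorem 1(b)

The case $s<s_{\rm conc}$ is known [LS]; see also [T, Proposition 1.1]. So assume $\delta\ge0$ and $\sigma>s+\min(s,\alpha/4)$. Then $p<2$ by (2.1).

Consider the system
$$\Box u_1=\Box u_2=0,\qquad \Box u_3=(u_1^2+u_2^2)^{\alpha/2}|u_2| .$$
It satisfies (1.2), and its solutions are unique because it is triangular. Take $u_i=A_iv_i(\mu t,\mu x)$ for $i=1,2$, with $j=1$ in (6.1). Give $u_3$ zero data. Let $\varepsilon>0$ be small.

If $\sigma>2s$, use (I) with
$$A_1=\mu^{n/2-2s-\varepsilon},\qquad A_2=\mu^{n/2-3s-2\varepsilon}.$$
The data tend to $0$, and $A_2/A_1\to0$. Lemma 8 with $\Psi=|\cos\theta_1|^\alpha|\Phi_1|$ gives
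$$\sup_t\|u_3\|_{H^s}\gtrsim\mu^{s-n/2-2}A_1^\alpha A_2T^{1/2}=\mu^{\sigma-2s-O(\varepsilon)}\to\infty .$$

If $\sigma>s+\alpha/4$, use (II) with $A_1=0$ and $A_2=\mu^{n/2-2s-1/4-\varepsilon}$. Again the data tend to $0$. Lemma 8 with $\Psi=|\Phi_1|^p$ gives
$$\sup_t\|u_3\|_{H^s}\gtrsim\mu^{s-n/2-2}A_2^pT^{3/4}=\mu^{\sigma-s-\alpha/4-O(\varepsilon)}\to\infty .\qquad∎$$

### Proof of Theorem 2

Regard $\sigma$, $\delta$ and $\beta$ as functions of the regularity. The hypotheses say that $\delta(s)\ge0$ and $\sigma(3s/2)>2s$. So the root of $\sigma(r)=4r/3$ exceeds $3s/2$. Take $r$ slightly larger than this root. Then
$$r>\tfrac32s,\qquad \max(r,2s)<\sigma(r)<\tfrac43r,\qquad \delta(r)>0 .$$
By (2.1), $2r<1-\alpha<1-3/n$.

Apply Proposition 6 with $r$ in place of $s$, input $(r,0)$, and two different outputs. Conditions (i)–(iii) hold in both cases because $r<\min(\beta(r),\frac12)$.

- With output $(r,0)$ and $\vartheta=(\beta(r)+2r/d-2r)_+$, we get $E<0$, since $d\ge3$ and $\sigma(r)<4r/3$.
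- With output $(0,0)$ and $\vartheta=\beta(r)-r$, we get $E=\sigma(r)-2r$.

Use (I), with $j=1$ for $\pm|u|^p$ and $j=2$ for $\pm|u|^{p-1}u$. Put
$$u_0=\mu^{n/2-2r-\varepsilon}v_2(\mu t,\mu x).$$
Then $\|u_0\|_{X^{r,0}}\lesssim\mu^{-\varepsilon}$. This follows from (6.1), using the $L^2$ norm for $h\ge1/\mu$ and (2.8) for $h\le1/\mu$.

By the first estimate and (3.4), the equation has a solution $u$, unique in $X^{r,0}$, with $\|u-u_0\|_{X^{r,0}}\lesssim\mu^{-p\varepsilon}$. By the second estimate,
$$\|\chi(D/\mu)\Box^{-1}(F(u)-F(u_0))\|_{L^\infty L^2}\le\mu^{\sigma(r)-2r-(p+\alpha)\varepsilon+o(1)} .$$
On the other hand, Lemma 8 gives
$$\|\chi(D/\mu)\Box^{-1}F(u_0)\|_{L^\infty L^2}\ge\mu^{\sigma(r)-2r-p\varepsilon-o(1)} .$$
Since $\chi(D/\mu)u_0=0$, it follows that
$$\sup_t\|u\|_{\dot H^s}\ge\mu^{s+\sigma(r)-2r-p\varepsilon-o(1)}.$$

The data have norm $\mu^{3s-2r-\varepsilon+o(1)}$, which tends to $0$. The ratio of the solution norm to the data norm is at least $\mu^{\sigma(r)-2s-\alpha\varepsilon-o(1)}$, which tends to infinity for small $\varepsilon$.

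The symmetry $u\mapsto L^{2/\alpha}u(Lt,Lx)$ multiplies both homogeneous norms by $L^{s-n/2+2/\alpha}$. This exponent is positive, and the data have only high frequencies. So we can choose $L\ge1$ such that the data still tend to $0$ in $\mathcal H^s$ while the solution norm tends to infinity.

It remains to identify $u$ with the maximal finite-energy solution, which exists because $p$ is energy-subcritical [GV]. Since $2r/d<1/n$, Sobolev embedding and (2.8) give
$$L^\infty H^1\subset L^\infty L^{b(r)}\subset X^{r,0}.$$
So the two solutions agree as long as both exist.

If the energy solution ends before our interval does, its energy norm is unbounded. The Gagliardo–Nirenberg inequality gives $\|u\|_{p+1}^{p+1}\lesssim\|u\|_{H^1}^a\|u\|_{H^s}^{p+1-a}$ with $a<2$, because $\alpha(n/2-s)<2$. Conservation of energy then forces its $H^s$ norm to be unbounded. In either case norm inflation occurs. ∎
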